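\documentclass[12pt,english]{article}
\usepackage[round]{natbib}
\usepackage{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{setspace}

\newtheorem{assumption}{Assumption}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{Counting disagreements over large state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\onehalfspacing

\begin{abstract}
\cite{crescenzi2022} proves that $n$ like-minded agents who obey the sure thing principle, and who are connected by two-way links, reach a consensus over any state space $X$. Their dialogue may be transfinite, and its length has cardinality at most $n|X|$. We give a short, self-contained proof of this theorem. Whenever two linked agents disagree, the record of their conversation separates states that it did not separate before, and this can happen at most $|X|-1$ times. Summing over a spanning tree gives consensus and the bound together. The argument is the same for finite and infinite $X$, and it improves the bound to $(n-1)(|X|-1)$, which is best possible.

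\bigskip

JEL CLASSIFICATION: C70, D82, D83
\end{abstract}

\newpage

\section{Introduction}

This paper concerns the reason why rational dialogues end in agreement. Finitely many agents hold private information about the state of the world. They repeatedly send messages to their neighbors in a network, and they learn from the messages they receive. Why must they come to send the same message? And for how long can they fail to do so?

These questions go back to \cite{geanakoplos1982}. \cite{crescenzi2022} answers them for an arbitrary set of states $X$ and dialogues of any ordinal length. His theorem says that $n$ like-minded agents who obey the sure thing principle reach a consensus whenever two-way links connect them all, and that the stage $\alpha^*$ at which learning stops satisfies $|\alpha^*|\leq n|X|$. His proof has three parts. A fixed point argument in the lattice of partition profiles, following \cite{roman2008}, shows that learning stops. Three propositions and a corollary, which rest on the agreement theorem of \cite{bacharach1985}, identify the fixed points with the consensus profiles. Lastly, the stages are injected into $n$ chains of partitions, whose sizes are bounded by a lemma of \cite{avery2018}.

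We replace the three parts with one count: \emph{two agents who talk to each other disagree at no more than $|X|-1$ stages, whatever they hear from the others}. The idea is that their possible conversations form a tree with at most one branch per state. By the sure thing principle, the tree forks at every stage at which they disagree. And a tree with at most $|X|$ branches has at most $|X|-1$ forks. Since $n-1$ links suffice to connect the agents, all stages but at most $(n-1)(|X|-1)$ are stages of consensus.

Thus we need neither show in advance that learning stops nor characterize the fixed points, and common knowledge plays no formal role. The proof quotes nothing beyond basic set theory, including the well-ordering theorem. It also gives the exact worst-case length of a dialogue over a finite state space.

Section \ref{sec:Example} shows the count at work in an example, and Section \ref{sec:Model} recalls the model. Section \ref{sec:Results} contains the entire proof. Section \ref{sec:Disc} credits the earlier ideas we use and comments on the bound and the assumptions.

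\section{Example}\label{sec:Example}

Agents $1,\dots,n$ sit on a line, and adjacent agents talk to each other. The state space is $X=\{1,\dots,m\}$, with $m\geq 2$. An agent whose information block is $S$ sends the message
\begin{equation*}
f(S)=
\begin{cases}
k & \text{if } S=\{k\} \text{ for some } k<m\\
m & \text{otherwise}.
\end{cases}
\end{equation*}
This rule obeys the sure thing principle stated in the next section, because a message $k<m$ comes only from the indivisible set $\{k\}$. The two agents at the ends start with the partitions
\begin{equation*}
g_1^0=\{\{1\},\{2,3\},\{4,5\},\dots\},\qquad g_n^0=\{\{1,2\},\{3,4\},\dots\},
\end{equation*}
both truncated at $m$. Everyone else starts with $\{X\}$.

Say that an agent has identified a state $k<m$ if $\{k\}$ is one of her blocks. The only effect of her messages is that her neighbors split off from their own blocks the states she has identified. At stage $0$, agent $1$ has identified state $1$, and nothing else has been identified. The news travels one link per stage and reaches agent $n$ at stage $n-1$. She splits $\{1,2\}$ and so identifies state $2$. This news travels back and reaches agent $1$ at stage $2(n-1)$, and the process continues up to state $m-1$. State $k$ completes its trip at stage $k(n-1)$. Hence learning stops exactly at stage $(n-1)(m-1)$.

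Two neighbors disagree precisely when one of them has identified a state and the other has not. This happens $m-1$ times on each of the $n-1$ links. We will see that no two-way link, in any dialogue, can do worse.

\section{Model}\label{sec:Model}

\subsection{Setup}

The model is that of \cite{crescenzi2022}. A communication structure $\mathcal{C}=\langle I,X,A,f,G\rangle$ consists of agents $I=\{1,\dots,n\}$ with $n\geq 2$, a non-empty set of states $X$, a non-empty set of messages $A$, a function $f$ from the non-empty subsets of $X$ to $A$, and a directed graph $G\subseteq I\times I$. An edge $(j,i)\in G$ means that $i$ hears $j$ at every stage. We call $\{i,j\}$ a \emph{two-way link} if both $(i,j)$ and $(j,i)$ belong to $G$.

For a partition $P$ of $X$, we write $P(x)$ for the block that contains $x$. When $X$ is infinite, $|X|-1$ means $|X|$.

\subsection{Messages, communication and learning}

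\paragraph{Messages.} Stages are ordinals. At stage $\alpha$, agent $i$ has an information partition $g_i^\alpha$, and she sends the message $f_i^\alpha(x)$ if the state is $x$.

\begin{assumption}[Like-mindedness]\label{A:LM}
$f_i^\alpha(x)=f(g_i^\alpha(x))$ for all $i$, $\alpha$ and $x$.
\end{assumption}

\begin{assumption}[Sure thing principle (STP)]\label{A:STP}
If a non-empty set $S\subseteq X$ is partitioned into any number of blocks, and $f$ takes the value $a$ at each of them, then $f(S)=a$.
\end{assumption}

\paragraph{Communication and learning.} The \emph{dialogue} starting from a profile of partitions $\boldsymbol{P^0}$ is the sequence of profiles $g^\alpha=(g_1^\alpha,\dots,g_n^\alpha)$ given by $g^0:=\boldsymbol{P^0}$ and
\begin{align}
g_i^{\alpha+1}(x)&:=\left\{y\in g_i^\alpha(x): f_j^\alpha(y)=f_j^\alpha(x)\text{ whenever }(j,i)\in G\right\},\label{eq:update}\\
g_i^\lambda(x)&:=\bigcap_{\alpha<\lambda}g_i^\alpha(x)\quad\text{for limit ordinals }\lambda.\nonumber
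\end{align}
Crescenzi writes these rules as joins of partitions. The two forms are the same, since the block of a join at $x$ is the intersection of the blocks at $x$. By construction, $g_i^\alpha(x)$ can only shrink as $\alpha$ grows.

\begin{assumption}\label{A:G}
$G$ has a symmetric and strongly connected spanning subgraph. That is, any two agents are joined by a path of two-way links.
\end{assumption}

Agents $i$ and $j$ \emph{disagree} at stage $\alpha$ if $f_i^\alpha(x)\neq f_j^\alpha(x)$ for some state $x$. A \emph{consensus} holds at a stage if no two agents disagree there. We denote by $\alpha^*$ the least $\alpha$ with $g^{\alpha+1}=g^\alpha$. Its existence is part of what we prove.

\section{Results}\label{sec:Results}

We first count the disagreements on one link, and then add up.

\subsection{Disagreement on a link}

\begin{proposition*}
Under Assumptions \ref{A:LM} and \ref{A:STP}, the two agents on a two-way link $\{i,j\}$ disagree at no more than $|X|-1$ stages.
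\end{proposition*}

\begin{proof}
Partition the states according to what $i$ and $j$ say before stage $\alpha$:
\begin{equation}\label{eq:H}
H^\alpha(x):=\left\{y\in X: f_i^\beta(y)=f_i^\beta(x)\text{ and }f_j^\beta(y)=f_j^\beta(x)\text{ for all }\beta<\alpha\right\}.
\end{equation}
For $\beta<\alpha$, both $f_i^\beta$ and $f_j^\beta$ are constant on each block of $g_i^\alpha$, the first by like-mindedness and the second by \eqref{eq:update}. So $g_i^\alpha$ refines $H^\alpha$, and likewise $g_j^\alpha$ does.

Well-order $X$, and say that a state $y$ \emph{marks} stage $\alpha$ if $y$ is the least element of $H^{\alpha+1}(y)$ but not of $H^\alpha(y)$. Blocks only shrink, so a state that is least in its block stays least. Hence each state marks at most one stage, and $\min X$ marks none. It remains to show that every stage of disagreement is marked.

Suppose $f_i^\alpha(x)\neq f_j^\alpha(x)$. The set $B:=H^\alpha(x)$ is a union of blocks of $g_i^\alpha$, and also a union of blocks of $g_j^\alpha$. If $f_i^\alpha$ and $f_j^\alpha$ were both constant on $B$, the STP would give
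\begin{equation}\label{eq:agree}
f_i^\alpha(x)=f(B)=f_j^\alpha(x).
\end{equation}
So $B$ splits into two or more blocks of $H^{\alpha+1}$. One of these does not contain $\min B$, and its least element marks $\alpha$.
\end{proof}

\subsection{Dialogues leading to consensus}

The following is the theorem of \cite{crescenzi2022}, with a smaller bound.

\begin{theorem*}
Under Assumptions \ref{A:LM}--\ref{A:G}, the dialogue starting from any profile $\boldsymbol{P^0}$ reaches a consensus. Moreover, $\alpha^*$ exists and
\begin{equation*}
|\alpha^*|\leq (n-1)(|X|-1)\leq n|X|.
\end{equation*}
\end{theorem*}

\begin{proof}
Take $n-1$ two-way links that form a spanning tree of $I$. At any stage without consensus, the agents on one of these links disagree. By the Proposition, there are at most $(n-1)(|X|-1)$ such stages. They cannot exhaust the ordinals, so there is a first stage of consensus $\gamma$, and $|\gamma|\leq(n-1)(|X|-1)$. At that stage, every message an agent hears equals her own, which is constant on her blocks. Hence $g^{\gamma+1}=g^\gamma$ by \eqref{eq:update}, and $\alpha^*\leq\gamma$.
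\end{proof}

Since the dialogue is constant from $\alpha^*$ on, we have in fact $\alpha^*=\gamma$, and the consensus is permanent.

\section{Discussion}\label{sec:Disc}

\subsection{Related literature}

The model and the theorem are due to \cite{crescenzi2022}. For finite partitions, dialogues with private messages were introduced by \cite{parikh1990}, and the role of reciprocity was identified by \cite{krasucki1996}. The closest later work is \cite{sugiura2026}, which characterizes the networks that ensure consensus in the same model. Like Crescenzi, Sugiura first shows that learning stops and then studies the fixed points. The first step is done by a short pigeonhole argument on the set of all partition profiles. For infinite $X$ that set has cardinality $2^{|X|}$, so this argument does not give the bound $n|X|$.

The ingredients of our proof are familiar. Equation \eqref{eq:agree} is the argument of \cite{aumann1976}, in the form given to it by \cite{cave1983} and \cite{bacharach1985}. Following what the announcements reveal goes back to \cite{geanakoplos1982}, and \cite{muellerfrank2013} reasons about what a pair of neighbors in a network both observe. Representing blocks by their least elements is a standard device, which here does the job of the chain lemma of \cite{avery2018}. \cite{aaronson2005} uses spanning trees to bound the time to approximate agreement. For Bayesian agents on a finite probability space, a bound of the form $n|X|$ appears in \cite{mossel2017}, who trace it to Geanakoplos.

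Our contribution is to count the stages of disagreement link by link, using only the messages sent on that link. This is what makes a separate analysis of fixed points unnecessary. We are not aware of an earlier statement of the Proposition or of the bound $(n-1)(|X|-1)$.

\subsection{Tightness of the bound}\label{subsec:tight}

Section \ref{sec:Example} shows that the bound is attained for every $n$ and every finite $X$. For infinite $X$, the bound says that $\alpha^*$ is below the successor cardinal $|X|^+$. No smaller ordinal will do, even with two agents. Our example is a variant of the classical puzzles about who holds the smaller number; see \cite{parikh1992} for transfinite dialogues in this spirit over countable spaces.

Let $\theta$ be a limit ordinal and let $r:Y\to\theta$ be a surjection. The states are the pairs $(y_1,y_2)\in Y^2$ with $r(y_1)\neq r(y_2)$. Agent $i$ observes $y_i$, and we call $r(y_i)$ her rank. The two agents talk to each other. Let $f(S)$ be the set of agents who have the lower rank at some state of $S$. Since $f$ preserves unions, it obeys the STP.

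Let $X_\alpha$ be the set of states at which both ranks are at least $\alpha$. We claim that
\begin{equation*}
g_i^\alpha(x)=g_i^0(x)\cap X_\alpha\qquad\text{for all }\alpha<\theta\text{ and }x\in X_\alpha.
\end{equation*}
This holds at $0$ and passes to limits. If it holds at $\alpha$, then on $X_\alpha$ agent $j$ says $\{j\}$ when her rank is $\alpha$, and $\{1,2\}$ when it is higher. So at a state in $X_{\alpha+1}$, each agent discards exactly those states at which the other has rank $\alpha$. This proves the claim and shows that $g^{\alpha+1}\neq g^\alpha$ for all $\alpha<\theta$. Hence $\alpha^*\geq\theta$. Taking $Y=\theta$ gives $|X|=|\theta|$, as required.

\subsection{The axiom of choice}

We well-order $X$, and some appeal to choice cannot be avoided. Take $Y=\mathbb{R}$ and $\theta=\omega_1$ in Section \ref{subsec:tight}; a surjection $r$ then exists without choice. The bound $|\alpha^*|\leq n|X|$ yields an injection of $\omega_1$ into $\mathbb{R}$. In ZF with dependent choice, such an injection implies that some set of reals is not Lebesgue measurable \citep{shelah1984}. That theory does not prove the existence of such a set, provided an inaccessible cardinal is consistent \citep{solovay1970}. Under the same proviso, it therefore does not prove the bound.

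\subsection{Weaker assumptions}

\cite{sugiura2026} shows that consensus is ensured exactly when $I$ can be assembled from singletons by $n-1$ mergers, each uniting two groups $C$ and $D$ that have an edge from $C$ to $D$ and an edge from $D$ to $C$. Our count extends to all these networks. Given a merger, pick $i\in C$ who hears a member of $D$, and $j\in D$ who hears a member of $C$. Call a stage \emph{good} for this merger if there is no disagreement within $C$ or within $D$. At a good stage, $i$ and $j$ in effect hear each other. If we keep only the good stages $\beta$ in \eqref{eq:H}, the proof of the Proposition shows that $i$ and $j$ disagree at no more than $|X|-1$ good stages. Now take any stage without consensus, and the first merger whose resulting group contains a disagreement at that stage. The stage is good for this merger, and its agents $i$ and $j$ disagree. So the Theorem holds with the same bound.

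Finally, consensus may fail if Assumptions \ref{A:STP} and \ref{A:G} are dropped, but learning still stops. Marking stages with $g_i^\alpha$ in place of $H^\alpha$ shows that $g_i^{\alpha+1}\neq g_i^\alpha$ for at most $|X|-1$ stages $\alpha$. Hence $|\alpha^*|\leq n(|X|-1)$ for every $f$ and every $G$.

\end{document}
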